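\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tZ}{\widetilde{Z}}
\begin{document}
\title{On the convergence of the SOP method for variance parameters: Application to penalised smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The SOP (Separation of Overlapping Precision matrices) method estimates the variance parameters of a mixed model whose precision matrix is linear in their inverses. We study its iteration for a Gaussian response, or for a fixed working model. We prove that each update increases the restricted likelihood by an explicit amount, with no step-length control, and that no higher power of the update factors has this property. If the restricted likelihood is bounded above, then the fitted values, the dispersion parameter and all partial effective degrees of freedom converge from every starting point. No rank, identifiability or isolation assumption is needed. The same cannot be said of the variance parameters: we give an identifiable model in which one of them oscillates forever, for an open set of data and starting values. For jointly diagonalisable penalties and a design of full column rank, however, we prove that for almost all data every variance parameter converges, possibly to zero or infinity, and that the Karush--Kuhn--Tucker conditions hold in the limit. This covers adaptive and tensor-product P-splines with such designs.
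\end{abstract}

\section{Introduction}
Restricted maximum likelihood \citep[REML,][]{PT71} is the usual criterion for estimating variance parameters, and one of the oldest ways of computing it is a fixed-point iteration. Each variance is replaced by a sum of squares of predicted random effects, divided by an effective dimension. The iteration appears in \citet{Harville77}, \citet{Fellner86} and \citet{Schall91}, and in the Bayesian literature in \citet{MacKay92} and \citet{Tipping01}.

In those works each random effect is governed by one variance parameter. In penalised smoothing, several penalties often act on the same coefficients. \citet{SAP15} adapted the iteration to anisotropic tensor products. \citet{SOP19} extended it, under the name SOP, to every precision matrix that is linear in the precision parameters. Their two theorems derive the updates from the REML equations and examine their sign. They do not address whether the likelihood increases or whether the iteration converges. \citet{WF17} studied essentially the same update and showed that it gives an ascent direction. Their guarantee of an increase requires step halving.

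More is known when the covariance matrix is linear in the variance parameters. \citet{Zhou19} obtained a minorisation--maximisation algorithm whose update factors are the square roots of those above. They proved convergence to a Karush--Kuhn--Tucker (KKT) point when the fixed points are isolated. Recently, \citet{Balaji26} treated sparse Bayesian learning, where the components have rank one and the noise variance is known. They showed that every power in $(0,1]$ of the update factors improves a common surrogate function, and they state convergence to a stationary point. The underlying observation, that the full step leaves the surrogate unchanged, goes back to \citet{Cao99}; see also \citet{FI11}. These results do not cover overlapping penalties. With overlap the covariance matrix is non-linear, a variance may tend to infinity while the fit stays bounded, and the likelihood need not be differentiable at the boundary of the parameter space.

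This paper gives a convergence theory for the overlapping case. We first extend the surrogate argument to SOP and make it quantitative. We then prove that the fit converges whenever the restricted likelihood is bounded. For this we use the \L{}ojasiewicz inequality, in the manner of \citet{AMA05}, after a square-root change of variables; such changes of variables are used for Bregman methods by \citet{CFS26}. The new ingredients are the quantitative ascent inequality and a two-sided bound on the effective degrees of freedom. Finally we ask whether the variance parameters themselves converge. We show that in general they do not, even almost surely, and that they do for the penalties and designs commonly used with P-splines.

Section~\ref{sec:sop} recalls the method. Section~\ref{sec:main} states the convergence results, and Section~\ref{sec:smooth} specialises them to penalised smoothing. Section~\ref{sec:ex} presents the oscillating example. A Discussion follows, and the proofs are given in the Appendices.

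\section{Estimation of variance parameters: the SOP method}\label{sec:sop}
Consider a mixed model with linear predictor $X\beta+Z\alpha$, where $X$ has full column rank, $\alpha\sim N(0,G)$ has dimension $q$, and
\[
G^{-1}=\sum_{l=1}^p\sigma_l^{-2}\Lambda_l .
\]
The $\Lambda_l$ are known positive semi-definite matrices with a positive definite sum. Let $z\in\R^n$ be the working response, $W$ the positive diagonal weight matrix and $\phi$ the dispersion parameter. Throughout, $z$ and $W$ are fixed, and $z$ is not in the column space $\mathcal C(X)$. We therefore study Steps 1.1--1.3 of the algorithm of \citet{SOP19}. For a Gaussian response with identity link, these steps are the whole algorithm.

Write $\theta_0=\phi$, $\theta_l=\sigma_l^2$ and $m=n-\rank(X)$. Choose an $n\times m$ matrix $K$ with $K^\top X=0$ and $K^\top W^{-1}K=I$, and put
\[
y=K^\top z,\qquad \tZ=K^\top Z,\qquad \Sigma=\theta_0I+\tZ G\tZ^\top,\qquad \eta=\Sigma^{-1}y,\qquad Q=y^\top\Sigma^{-1}y .
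\]
Up to a constant, the restricted log-likelihood is $\ell(\theta)=-\frac12(\log\det\Sigma+Q)$. The predicted random effects are $\widehat\alpha=G\tZ^\top\eta$, and the fitted values are $\widehat z=z-\phi W^{-1}K\eta$.

The matrices $\Sigma_l=\theta_l\,\partial\Sigma/\partial\theta_l$ are
\[
\Sigma_0=\theta_0I,\qquad \Sigma_l=\theta_l^{-1}\tZ G\Lambda_lG\tZ^\top\quad(l\ge1).
\]
They are positive semi-definite and add up to $\Sigma$. Define
\[
a_l=\eta^\top\Sigma_l\eta,\qquad b_l=\tr(\Sigma^{-1}\Sigma_l),\qquad r_l=a_l/b_l .
\]
Then $\sum_la_l=Q$, $\sum_lb_l=m$ and $\partial\ell/\partial\log\theta_l=(a_l-b_l)/2$. For $l\ge1$ we have $a_l=\widehat\alpha^\top\Lambda_l\widehat\alpha/\sigma_l^2$, and $b_l$ is the partial effective dimension $\ED_l$. The SOP updates
\[
\sigma_l^{2}\leftarrow\frac{\widehat\alpha^\top\Lambda_l\widehat\alpha}{\ED_l},\qquad
\phi\leftarrow\frac{(z-\widehat z)^\top W(z-\widehat z)}{m-\sum_{l\ge1}\ED_l}
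\]
thus have the common form
\begin{equation}\label{eq:update}
\theta_l^{+}=r_l\,\theta_l\qquad(l=0,\dots,p).
\end{equation}
A superscript $+$ denotes a quantity after one update, and $[t]$ a quantity after $t$ updates. Starting values are positive. If $\phi$ is known we set $r_0=1$, and $\ell$ is regarded as a function of $\theta_1,\dots,\theta_p$.

Two degenerate cases need a convention. If $b_l=0$, then $\Sigma_l=0$ and $a_l=0$, and we set $r_l=1$. If $a_l=0<b_l$, which is possible only for $l\ge1$, the update is zero. The new model is then the limit as $\theta_l\downarrow0$: the vector $\alpha$ is restricted to $\ker\Lambda_l$, the parameter $\theta_l$ is removed, and $a_l=b_l=0$ from then on. This model has the same form as the original one, and at most $p$ removals can occur.

We note that the conditions of Theorem 2 of \citet{SOP19} do not exclude a zero update. In a balanced one-way layout with non-constant data and equal group means, both conditions hold and yet $\widehat\alpha=0$. The exact condition for $a_l>0$ is $\Lambda_l\widehat\alpha\ne0$.

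\section{Ascent and convergence of the SOP method}\label{sec:main}
\subsection{The ascent property}
We measure the size of an update by
\[
\tau^2=\sum_{l=0}^pb_l(r_l-1)^2,
\]
which vanishes only at a fixed point. The following Theorem is proved in Appendix~\ref{app:ascent}.

\begin{theorem}\label{th:ascent}
For every $\theta$ with positive entries, the update \eqref{eq:update} satisfies
\begin{equation}\label{eq:ascent}
\ell(\theta^+)-\ell(\theta)\ \ge\ \max\left\{\mathrm{KL}\bigl(N(0,\Sigma^+)\,\|\,N(0,\Sigma)\bigr),\ \frac{\tau^2}{2\Gamma}\right\},
\end{equation}
where $\mathrm{KL}$ is the Kullback--Leibler divergence and $\Gamma=\max\{1,2Q,2Q^+\}$. If $\phi$ is estimated, then $Q^+\le m$, so that $\Gamma\le2m$ from the second update on.

The modified update $\theta_l^+=r_l^\gamma\theta_l$ never decreases $\ell$ when $0<\gamma\le1$. For each $\gamma>1$, it decreases $\ell$ for some model, data and starting value.
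\end{theorem}

Step halving is therefore never needed in this setting. When $\phi$ is estimated, \eqref{eq:ascent} also gives the explicit bound
\[
\min_{1\le t\le T}\bigl(\tau^{[t]}\bigr)^2\le\frac{4m}{T}\bigl\{\sup\ell-\ell(\theta^{[1]})\bigr\}.
\]

\subsection{Convergence of the fit and of the effective degrees of freedom}
A REML estimate can exist only if $\ell$ is bounded above, and this is our only assumption. It holds if $\phi$ is known. It also holds if $z\notin\mathcal C(X,Z)$, since then $\log\det\Sigma\ge m\log\phi$ and $Q\ge c/\phi$ for some $c>0$.

Both $\theta_l=0$ and $\theta_l=\infty$ are boundaries of the parameter space. For an estimated parameter we accordingly define the KKT residual
\[
\kappa_l=\max\left\{\frac{\partial\ell}{\partial\theta_l},\ \frac{\partial\ell}{\partial(\theta_l^{-1})}\right\}
=\frac12\max\left\{\frac{a_l-b_l}{\theta_l},\ (b_l-a_l)\theta_l\right\}\ \ge0 .
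\]
The condition $\kappa_l\to0$ says that, in the limit, nothing is gained to first order by increasing either the variance or the precision. If $\theta_l$ has a finite positive limit, it means that the score tends to zero. If the limit is $0$ or $\infty$, it is the usual sign condition.

\begin{theorem}\label{th:fit}
Suppose that $\ell$ is bounded above. Then the following hold for every starting value.
\begin{enumerate}
\item[(i)] The series $\sum_t\|\Sigma^{[t+1]}-\Sigma^{[t]}\|$ and $\sum_t\tau^{[t]}$ converge, and $\Sigma^{[t]}$ tends to a positive definite matrix.
\item[(ii)] The sequences $\widehat z^{[t]}$, $\phi^{[t]}$, $a_l^{[t]}$ and $\ED_l^{[t]}$ converge. The REML equation $a_l=b_l$ holds in the limit for every estimated parameter.
\item[(iii)] If $\lim_t\ED_l^{[t]}>0$, then $\sigma_l^{2[t]}$ has a finite positive limit.
\item[(iv)] Every estimated parameter that is never removed satisfies $\liminf_t\kappa_l^{[t]}=0$.
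\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:fit}. The model need not be identifiable, the stationary points need not be isolated, and there may be more coefficients than observations. If all the limiting $\ED_l$ and the limiting $\phi$ are positive, then $\theta^{[t]}$ converges to a stationary point of $\ell$.

\section{Penalised smoothing and convergence of the variance parameters}\label{sec:smooth}
Theorem~\ref{th:fit} does not determine the behaviour of a parameter whose effective dimension tends to zero. This case matters in smoothing, where some penalties become inactive and others become infinitely strong.

We call the penalties \emph{non-overlapping} if each $\Lambda_l$ is positive definite on its own block of $\alpha$ and zero elsewhere. We call them \emph{jointly diagonalisable} if there is a non-singular $E$ such that every $E^\top\Lambda_lE$ is diagonal. This holds when the $\Lambda_l$ commute, and also when each random component carries at most two variance parameters.

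\begin{theorem}\label{th:par}
Suppose that $\ell$ is bounded above and that no update is zero. Then every estimated $\theta_l^{[t]}$ converges in $[0,\infty]$, and $\kappa_l^{[t]}\to0$, in each of the following cases.
\begin{enumerate}
\item[(a)] The penalties are non-overlapping.
\item[(b)] The penalties are jointly diagonalisable, and the smallest eigenvalue of $G^{[t]}$ does not tend to zero.
\item[(c)] The penalties are jointly diagonalisable, $(X,Z)$ has full column rank and fewer than $n$ columns, and $z$ lies outside a Lebesgue null set that does not depend on the starting value.
\end{enumerate}
Moreover, for penalties and designs as in (c) and any given starting value, both suppositions in the first sentence hold for almost every $z$.
\end{theorem}

The proof is in Appendix~\ref{app:par}. Case (a) is the iteration of \citet{Harville77}, here with no assumption on its fixed points. Case (c) places no condition on the limit. In particular, groups of coefficients may be shrunk to zero at different speeds.

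For the spatially adaptive P-splines of \citet{SOP19} and the tensor-product P-splines of \citet{SAP15}, the mixed model parametrisation makes all the $\Lambda_l$ diagonal. If the design has full column rank and the response has a density, then with probability one SOP converges, from any given starting value, to a limit that satisfies the KKT conditions. In the hierarchical curve model of \citet{SOP19} the penalties commute, but $(X,Z)$ is usually rank deficient. There Theorem~\ref{th:fit} applies, and so does case (b) unless some random effect is shrunk to zero.

\section{Example: a variance parameter that does not converge}\label{sec:ex}
One might expect the variance parameters to converge for all penalties, at least for almost all data. This is false. Take $n=10$, $W=I$ and no fixed effects, so that we may put $y=z$. With $e_1,\dots,e_{10}$ the standard basis, let
\[
Z=\bigl(e_1,\ e_1,\ e_2,\ e_1+e_3,\ \sqrt{32/3}\,e_4\bigr),
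\]
and let the four penalties $\alpha^\top\Lambda_l\alpha$ be
\[
\alpha_1^2+\alpha_3^2,\qquad\alpha_2^2+\alpha_3^2,\qquad\alpha_4^2+\alpha_5^2,\qquad(\alpha_1-\alpha_2+\alpha_4)^2 .
\]
Finally, put $y^\circ=(0,\,3/\sqrt2,\,\sqrt2,\,0,\,\sqrt5,\,0,0,0,0,0)^\top$.

\begin{theorem}\label{th:ex}
This model is identifiable. There are a neighbourhood of $y^\circ$ and a non-empty open set of starting values such that, for all these data and starting values, $\ell$ is bounded above, all iterates are positive, and $\sigma_4^{2[2t]}$ and $\sigma_4^{2[2t+1]}$ have different limits. For $y=y^\circ$ the limits are $7$ and $14$. The result holds both when $\phi$ is estimated and when $\phi=1$ is known.
\end{theorem}

The proof is in Appendix~\ref{app:ex}. Along the iteration, $\sigma_3^2$ tends to zero and $\sigma_1^2-\sigma_2^2$ tends to zero with alternating sign. The influence of the fourth penalty on the fit disappears, but its update factor is a quotient of two vanishing quantities and keeps alternating. Thus the assumption $\lim_t\ED_l^{[t]}>0$ cannot be dropped from Theorem~\ref{th:fit}(iii), and some restriction on the model is needed in Theorem~\ref{th:par}.

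\section{Discussion}
For a fixed working model with bounded restricted likelihood, SOP is an ascent algorithm whose fit always converges. The variance parameters converge in the cases of Theorem~\ref{th:par}, but not in general. This has a practical consequence. A stopping rule based on the REML deviance, on the effective degrees of freedom or on $\tau$ is always eventually met. A rule based on changes in the variance parameters may never be met.

The results have three limits. First, for non-Gaussian responses they concern the inner iteration, and we do not prove convergence of the outer iteration that updates $z$ and $W$. Second, the conclusions are of first order, and the limit need not be a global maximum. Third, outside the cases of Theorem~\ref{th:par}, we obtain the boundary sign conditions only in the weaker form of Theorem~\ref{th:fit}(iv). Whether $\kappa_l^{[t]}\to0$ for almost all data under arbitrary penalties remains open.

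\appendix
\section{Proof of Theorem \ref{th:ascent}}\label{app:ascent}
\begin{proof}
Write $\Lambda_l=D_l^\top D_l$. For $x\in\R^m$ put $u_0(\alpha)=x-\tZ\alpha$ and $u_l(\alpha)=D_l\alpha$ for $l\ge1$. The Woodbury identity gives
\begin{equation}\label{eq:var}
x^\top\Sigma^{-1}x=\min_\alpha\sum_{l=0}^p\|u_l(\alpha)\|^2/\theta_l .
\end{equation}
The minimiser is $G\tZ^\top\Sigma^{-1}x$, and there the $l$-th term equals $x^\top\Sigma^{-1}\Sigma_l\Sigma^{-1}x$.

Let $\theta_l^+=\rho_l\theta_l$, for the moment with arbitrary $\rho_l>0$. Put
\[
M_l=\Sigma^{-1/2}\Sigma_l\Sigma^{-1/2},\qquad T=\Sigma^{-1/2}\Sigma^+\Sigma^{-1/2},\qquad w=\Sigma^{-1/2}y .
\]
Then $\sum_lM_l=I$, $\tr M_l=b_l$, $w^\top M_lw=a_l$, $w^\top w=Q$ and $w^\top T^{-1}w=Q^+$. We claim that, in the positive semi-definite order,
\begin{equation}\label{eq:sandwich}
T^{-1}\preceq\sum_l\rho_l^{-1}M_l,\qquad T\preceq\sum_l\rho_lM_l .
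\end{equation}
The first inequality follows by inserting the minimiser for $\theta$ into \eqref{eq:var} for $\theta^+$. For the second, any $v\in\R^q$ equals $\sum_{l\ge1}\theta_l^{-1}\Lambda_lGv$. Maximising each summand separately,
\[
v^\top G^+v=\max_\alpha\sum_{l\ge1}\frac{2\alpha^\top\Lambda_lGv-\rho_l^{-1}\alpha^\top\Lambda_l\alpha}{\theta_l}
\le\sum_{l\ge1}\rho_l\frac{v^\top G\Lambda_lGv}{\theta_l}.
\]
Hence $\Sigma^+\preceq\sum_{l\ge0}\rho_l\Sigma_l$, as claimed.

Now $\Delta=2\{\ell(\theta^+)-\ell(\theta)\}=Q-Q^+-\log\det T$ is the sum of
\begin{align*}
\Delta_1&=\sum_la_l/\rho_l-Q^+,&\Delta_2&=\sum_lb_l\rho_l-\tr T,\\
\Delta_3&=\tr T-m-\log\det T,&\Delta_4&=\sum_l(a_l+b_l-a_l/\rho_l-b_l\rho_l).
\end{align*}
By \eqref{eq:sandwich}, $\Delta_1\ge0$ and $\Delta_2\ge0$. The term $\Delta_3$ is twice the Kullback--Leibler divergence in \eqref{eq:ascent}.

Let $\nu_i$ be the eigenvalues of $T$, and $w_i$ the coordinates of $w$ in an orthonormal eigenbasis. For $\nu>0$,
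\[
\frac{(\nu-1)^2}{\nu}\le2\max\{1,\nu^{-1}\}\,(\nu-1-\log\nu).
\]
Since $w_i^2\le Q$ and $w_i^2/\nu_i\le Q^+$, we get $w^\top(T+T^{-1}-2I)w\le2\max\{Q,Q^+\}\Delta_3$. A positive semi-definite matrix is at most its trace times $I$. Therefore
\begin{align}
\sum_la_l\frac{(\rho_l-1)^2}{\rho_l}
&=\Delta_1+w^\top\Bigl(\sum_l\rho_lM_l-T\Bigr)w+w^\top(T+T^{-1}-2I)w\nonumber\\
&\le\Delta_1+Q\Delta_2+2\max\{Q,Q^+\}\Delta_3\le\Gamma(\Delta_1+\Delta_2+\Delta_3).\label{eq:key}
\end{align}

If all $r_l>0$, take $\rho_l=r_l$. Then $\Delta_4=0$ and the left side of \eqref{eq:key} is $\tau^2$, which proves \eqref{eq:ascent}. If some $r_l$ vanish, let the corresponding $\rho_l$ decrease to zero. With $b$ the sum of the corresponding $b_l$, the left side of \eqref{eq:key} is $\tau^2-b$ and $\Delta_4\to b$, so \eqref{eq:ascent} still holds. If $\phi$ is estimated, $\Delta_1\ge0$ gives $Q^+\le\sum_lb_l=m$.

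For $\rho_l=r_l^\gamma$, the $l$-th term of $\Delta_4$ is $b_l(r_l^\gamma-1)(r_l^{1-\gamma}-1)$, which is non-negative when $0<\gamma\le1$. Zero updates are treated by the same limit as before.

For $\gamma>1$, take $m=1$, $\phi=1$ known and $\Sigma=1+\theta_1$, so that $r_1=y^2/(1+\theta_1)$. Start at $\theta_1=y^{2k}$ with $k(\gamma-1)>\gamma$, and let $y\to\infty$. Then $\theta_1^+\to0$, so $-2\ell(\theta^+)\sim y^2$, whereas $-2\ell(\theta)\sim2k\log y$.
\end{proof}

\section{Proof of Theorem \ref{th:fit}}\label{app:fit}
The letters $c$ and $C$ denote positive constants that may change from line to line. We need two lemmas.

\begin{lemma}\label{lem:compact}
If $\ell$ is bounded above, then on each set $\{\theta:\ell(\theta)\ge\ell_0\}$ we have $cI\preceq\Sigma\preceq CI$.
\end{lemma}
\begin{proof}
Since $\log\det\Sigma\le-2\ell_0$, the upper bound follows from the lower one. The lower bound is clear if $\phi$ is known, so let $\phi$ be estimated. Scaling $\theta$ scales $\Sigma$, and hence
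\[
\ell(Q\theta/m)=\ell(\theta)+\tfrac12\{Q-m-m\log(Q/m)\}.
\]
It follows that $Q$ is bounded on the set.

Suppose that the smallest eigenvalue of $\Sigma$ tends to zero along a sequence in the set. We may assume that each $\theta_l$ converges in $[0,\infty]$. Let $J$ be the set of indices with limit zero; it contains $0$. Put
\[
\mathcal W=\{\tZ\alpha:\ D_l\alpha=0\text{ for all }l\in J\setminus\{0\}\}.
\]
By \eqref{eq:var}, $x^\top\Sigma^{-1}x$ stays bounded if $x\in\mathcal W$, and tends to infinity otherwise. Thus $y\in\mathcal W\ne\R^m$.

Now take $\theta_l=\varepsilon$ for $l\in J$ and $\theta_l=1$ otherwise, and let $\varepsilon\downarrow0$. The same alternative holds, so $Q$ stays bounded and the smallest eigenvalue of $\Sigma$ tends to zero. Also $\Sigma\preceq\Sigma(1,\dots,1)$. Hence $\ell\to\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ed}
On each set of the form $\{\theta:cI\preceq\Sigma\preceq CI\}$ we have $b_l\le C'\min\{\theta_l,\theta_l^{-1}\}$ for $l=0,\dots,p$, with $C'$ independent of $\theta$.
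\end{lemma}
\begin{proof}
For $l=0$, use $b_0=\theta_0\tr\Sigma^{-1}$ and $\theta_0\le C$. For $l\ge1$, we have
\[
b_l=\theta_l^{-1}\|D_lG\tZ^\top\Sigma^{-1/2}\|_F^2 .
\]
We use the following result \citep{Stewart89,Todd90}: if $F$ has full column rank, then $(F^\top\Omega F)^{-1}F^\top\Omega$ is bounded uniformly over all positive diagonal matrices $\Omega$.

First let $F$ be obtained by stacking $\tZ,D_1,\dots,D_p$, with weights $\theta_0^{-1},\dots,\theta_p^{-1}$. The first block of the bounded matrix is $G\tZ^\top\Sigma^{-1}$, and so $b_l\le C'/\theta_l$. Next stack only $D_1,\dots,D_p$. The $l$-th block is now $GD_l^\top/\theta_l$, and so $b_l\le C'\theta_l$.
\end{proof}

We also use the following form of the \L{}ojasiewicz inequality \citep{KP94,Kurdyka98}. Let $U$ be a bounded open set, and let $f:U\to\R$ be differentiable and globally subanalytic. Then there are $c,\delta>0$ and $\vartheta\in[0,1)$ such that
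\begin{equation}\label{eq:loj}
\|\nabla f(x)\|\ge c|f(x)|^\vartheta\qquad\text{whenever }x\in U\text{ and }0<|f(x)|<\delta .
\end{equation}
The function is not required to extend to the boundary of $U$.

\begin{proof}[Proof of Theorem \ref{th:fit}]
After the last removal the model no longer changes. Its likelihood is a limit of values of the original one, and so is bounded above. We may therefore assume that no update is zero.

By Theorem~\ref{th:ascent}, $\ell(\theta^{[t]})$ increases to a limit $\ell^*$. Put $\epsilon_t=\ell^*-\ell(\theta^{[t]})$ and $\Delta^{[t]}=2(\epsilon_t-\epsilon_{t+1})$. By Lemma~\ref{lem:compact}, the $\Sigma^{[t]}$ lie in a compact set of positive definite matrices. Hence $\Gamma$ is bounded, and the divergence in \eqref{eq:ascent} is at least $c\|\Sigma^+-\Sigma\|^2$. Thus
\begin{equation}\label{eq:steps}
\tau^{[t]}+\|\Sigma^{[t+1]}-\Sigma^{[t]}\|\le C\sqrt{\Delta^{[t]}} .
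\end{equation}

(i) For the estimated parameters, use the coordinates $x_l=\sqrt{\theta_l}/(1+\sqrt{\theta_l})\in(0,1)$. Let $U$ be the set of $x$ with $cI\prec\Sigma\prec CI$, the constants being chosen so that $U$ contains all the iterates. This set is bounded, open and semialgebraic. On $U$, the functions $Q$ and $\det\Sigma$ are semialgebraic, and $\det\Sigma$ stays in a compact subinterval of $(0,\infty)$. Hence $\ell^*-\ell$ is globally subanalytic on $U$.

We have $\partial\ell/\partial x_l=(a_l-b_l)(1+\sqrt{\theta_l})^2/\sqrt{\theta_l}$. By Lemma~\ref{lem:ed},
\[
\|\nabla_x\ell\|^2\le16\sum_lb_l^2(r_l-1)^2\max\{\theta_l,\theta_l^{-1}\}\le C\tau^2 .
\]
If some $\epsilon_t$ is zero, the iteration has reached a fixed point. Otherwise \eqref{eq:loj} and \eqref{eq:steps} give $\epsilon_t^\vartheta\le C\sqrt{\Delta^{[t]}}$ for large $t$. By concavity,
\[
\epsilon_t^{1-\vartheta}-\epsilon_{t+1}^{1-\vartheta}\ge\tfrac12(1-\vartheta)\epsilon_t^{-\vartheta}\Delta^{[t]}\ge c\sqrt{\Delta^{[t]}} .
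\]
In both cases $\sum_t\sqrt{\Delta^{[t]}}<\infty$, and (i) follows from \eqref{eq:steps}.

(ii) Consider \eqref{eq:var} with $x=y$ and parameters $\theta^+$. The value of the sum at $\widehat\alpha$ exceeds its minimum by $\Delta_1$. By Pythagoras' theorem,
\[
\Delta_1=\sum_l\|u_l(\widehat\alpha)-u_l(\widehat\alpha^+)\|^2/\theta_l^+ ,
\]
and so $|\sqrt{a_l^+}-\sqrt{a_l/r_l}|\le\sqrt\Delta$. In addition, $|\sqrt{a_l/r_l}-\sqrt{a_l}|=\sqrt{b_l}\,|1-\sqrt{r_l}|\le\tau$. Hence $\sqrt{a_l^{[t]}}$ has summable increments and converges. For an estimated parameter, $|a_l-b_l|\le\sqrt m\,\tau\to0$, so $b_l$ has the same limit. It follows that $b_0=m-\sum_{l\ge1}b_l$, $\phi=b_0/\tr\Sigma^{-1}$ and $\widehat z$ converge.

(iii) If $\lim_tb_l^{[t]}>0$, then $\sum_t|r_l^{[t]}-1|<\infty$ by (i). The product of the positive numbers $r_l^{[t]}$ therefore has a finite positive limit.

(iv) Suppose that $\kappa_l^{[t]}\ge\delta>0$ for all large $t$. By Lemma~\ref{lem:ed}, at each such $t$ one of the following holds:
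\[
\theta_l\le\frac{|a_l-b_l|}{2\delta}\ \text{ and }\ r_l\ge1+c\delta,
\qquad\text{or}\qquad
\theta_l^{-1}\le\frac{|a_l-b_l|}{2\delta}\ \text{ and }\ r_l\le1-c\delta .
\]
We have $a_l-b_l\to0$ and $r_l\le Q\le C$, so for large $t$ the first case cannot be followed by the second. Thus one case holds for all large $t$. In the first, $\theta_l$ would grow geometrically while tending to zero. In the second, the same would be true of $\theta_l^{-1}$. Both are impossible.
\end{proof}

\section{Proof of Theorem \ref{th:par}}\label{app:par}
\begin{proof}
Suppose that $r_l^{[t]}$ converges. If the limit is $1$, then $\kappa_l\le C|r_l-1|\to0$ by Lemma~\ref{lem:ed}. If the limit exceeds $1$, then $\theta_l\to\infty$ and $\kappa_l=(a_l-b_l)/(2\theta_l)\to0$. If it is less than $1$, then $\theta_l\to0$ and $\kappa_l=(b_l-a_l)\theta_l/2\to0$. It is therefore enough to show that each $r_l$ converges, and that $\theta_l$ converges when $r_l\to1$. For an estimated $\phi$ this follows from Theorem~\ref{th:fit}, since $r_0=\|\eta\|^2/\tr\Sigma^{-1}$. Limits will be marked with a star.

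\medskip\noindent\emph{Case (a).}
Here $\Sigma=\theta_0I+\sum_{l\ge1}\theta_lH_l$ with fixed $H_l\succeq0$. If $H_l=0$, then $\theta_l$ is constant and $r_l=1$. Otherwise $\theta_l=b_l/\tr(\Sigma^{-1}H_l)$ and $r_l=\eta^\top H_l\eta/\tr(\Sigma^{-1}H_l)$ converge by Theorem~\ref{th:fit}.

\medskip\noindent\emph{Diagonal form, and case (b).}
A change of basis for $\alpha$ does not affect the iteration, so let $\Lambda_l=\diag(\Psi_{1l},\dots,\Psi_{ql})$. Let $\tilde z_j$ be the columns of $\tZ$. We discard the coordinates with $\tilde z_j=0$, and then the parameters for which $\supp(l)=\{j:\Psi_{jl}>0\}$ is empty, since these are constant. Put
\[
\lambda_l=\theta_l^{-1},\quad g_j=\Bigl(\sum_l\Psi_{jl}\lambda_l\Bigr)^{-1},\quad\pi_{jl}=g_j\Psi_{jl}\lambda_l,\quad
A_j=(\tilde z_j^\top\eta)^2,\quad B_j=\tilde z_j^\top\Sigma^{-1}\tilde z_j .
\]
Then $\sum_l\pi_{jl}=1$, the $A_j$ and $B_j$ converge, and $B_j^*>0$. Moreover,
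\begin{equation}\label{eq:diag}
a_l=\sum_j\pi_{jl}g_jA_j,\qquad b_l=\sum_j\pi_{jl}g_jB_j,\qquad r_l=\frac{\sum_j\Psi_{jl}g_j^2A_j}{\sum_j\Psi_{jl}g_j^2B_j}.
\end{equation}
The harmonic mean is at most the arithmetic mean, so $g_j^+/g_j=(\sum_l\pi_{jl}/r_l)^{-1}\le\sum_l\pi_{jl}r_l$. Hence
\[
g_j^+-g_j\le C\sum_lb_l|r_l-1|\le C\tau .
\]
The positive increments of $g_j\ge0$ are thus summable, and $g_j$ has a finite limit. Let $N=\{j:g_j^*=0\}$. If $\supp(l)\not\subset N$, then $r_l$ converges by \eqref{eq:diag}, and $\lambda_l=b_l/\sum_j\Psi_{jl}g_j^2B_j$ has a finite limit. In case (b) the set $N$ is empty, and the proof is complete.

In case (c), $\tZ$ has full column rank $q<m$, and it remains to treat the indices with $\supp(l)\subset N$. We show that $r_l$ tends to a limit different from $1$.

\medskip\noindent\emph{Case (c), Step 1: the exceptional data.}
We use the standard properties of the dimension of semialgebraic sets, their fibres and their images \citep{BCR98}. Let $S$ be a non-empty set of coordinates, and $L$ a set of penalties whose supports cover $S$. The cone
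\[
\mathcal M(S,L)=\Bigl\{\bigl(1/{\textstyle\sum_{l\in L}}\Psi_{jl}\lambda_l\bigr)_{j\in S}:\ \lambda\in(0,\infty)^L\Bigr\}
\]
has dimension $k=\rank(\Psi_{jl})_{j\in S,\,l\in L}$. Given real numbers $A_j$ and $B_j>0$, call $g\in\mathcal M(S,L)$ an \emph{equilibrium} if $\sum_{j\in S}g_j=1$ and, for some $\rho\in\R$,
\begin{equation}\label{eq:equil}
\sum_{j\in S}\Psi_{jl}g_j^2(A_j-\rho B_j)=0\qquad\text{for all }l\in L .
\end{equation}
For fixed $B$, call $A_N=(A_j)_{j\in N}$ \emph{exceptional} if at least one of the following holds:
\begin{enumerate}
\item[(E1)] $A_j=0$ for some $j\in N$;
\item[(E2)] some pair $(S,L)$ with $S\subset N$ has infinitely many equilibria;
\item[(E3)] an equilibrium of such a pair satisfies $\sum_{j\in S}\Psi_{jl}g_j^2(A_j-B_j)=0$ for some penalty $l$ whose support meets $S$.
\end{enumerate}
These conditions are semialgebraic in $(A,B)$. For fixed $B$, they define a set of dimension less than $|N|$. To see this, note that the normalised $g$ ranges over a set of dimension $k-1$. For each $g$, the solutions $(A_S,\rho)$ of \eqref{eq:equil} form a linear space of dimension $|S|+1-k$. The triples $(g,A_S,\rho)$ therefore form a set of dimension $|S|$, and the $A_S$ with infinite fibres form a set of smaller dimension. The equation in (E3) is affine in $(A_S,\rho)$ and fails at the origin, so it lowers the dimension of each of those linear spaces.

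We claim that, for $y$ outside a null set, no run has a limit with $N\ne\emptyset$ and $A_N^*$ exceptional for $B^*$. Let $L_0$ be the set of $l$ with $\supp(l)\not\subset N$ and $\lambda_l^*>0$. There are finitely many possibilities for $(N,L_0)$; fix one. Let $k$ be the rank of $(\Psi_{jl})_{j\notin N,\,l\in L_0}$, with $k=0$ if $N$ contains all coordinates. Dropping the stars, the limit satisfies $g_N=0$, $g_{N^c}\in\mathcal M(N^c,L_0)$ and
\begin{equation}\label{eq:top}
\sum_{j\notin N}\Psi_{jl}g_j^2(A_j-B_j)=0\qquad(l\in L_0).
\end{equation}
Also $\phi>0$, because $q<m$ and $\Sigma$ is positive definite. If $\phi$ is estimated, it follows that $\|\eta\|^2=\tr\Sigma^{-1}$.

We count the dimension of the semialgebraic set of triples $(g,\phi,\eta)$ that satisfy these conditions and have $A_N$ exceptional. First let $\phi$ be estimated.
\begin{itemize}
\item The pair $(g,\phi)$ contributes $k+1$ dimensions, and determines $\Sigma$ and $B$.
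\item By \eqref{eq:top}, $A_{N^c}$ contributes at most $q-|N|-k$. The exceptional vector $A_N$ contributes at most $|N|-1$.
\item Given $A$, there are finitely many possibilities for $\tZ^\top\eta$, and hence for the projection of $\eta$ on $\mathcal C(\tZ)$. The orthogonal component has prescribed norm, and contributes at most $m-q-1$.
\end{itemize}
The total is at most $m-1$. If $\phi$ is known, the first contribution is $k$ and the last is $m-q$, with the same total. Hence $y=\Sigma\eta$ lies in a set of dimension at most $m-1$. This proves the claim, and the corresponding set of $z$ is also null.

\medskip\noindent\emph{Case (c), Step 2: the coefficients that are shrunk to zero.}
Assume that $A_N^*$ is not exceptional. Call a non-empty set $S\subset N$ \emph{separated} if $g_j/g_i\to0$ for all $j\in S$ and $i\notin S$. The set $N$ is separated. We show that, for a separated $S$, the vector $\hat g=(g_j/\sum_{i\in S}g_i)_{j\in S}$ converges, and that the restriction of the limit to its support is an equilibrium for $(A^*,B^*)$.

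Let $L=\{l:\supp(l)\subset S\}$. If $l\notin L$, choose $i\in\supp(l)\setminus S$. Then $\pi_{jl}\le\Psi_{jl}g_j/(\Psi_{il}g_i)\to0$ for $j\in S$. Using this at time $t+1$ gives
\begin{equation}\label{eq:growth}
g_j^{[t+1]}/g_j^{[t]}=(1+o(1))\Bigl(\sum_{l\in L}\pi_{jl}^{[t]}/r_l^{[t]}\Bigr)^{-1}\qquad(j\in S).
\end{equation}
For $l\in L$, the factor $r_l$ is a weighted mean of the $A_j/B_j$ with $j\in S$. Since (E1) fails, it eventually stays in a compact subset of $(0,\infty)$. Define
\[
R(\hat g)=\frac{\sum_{j\in S}\hat g_jA_j^*}{\sum_{j\in S}\hat g_jB_j^*},\qquad R_t=R(\hat g^{[t]}).
\]

Take any subsequence along which $\hat g_j$, $\pi_{jl}$ and $r_l$ converge, for $j\in S$ and $l\in L$, to $\bar g_j$, $\bar\pi_{jl}$ and $\bar r_l$. Then $\sum_{l\in L}\bar\pi_{jl}=1$. Put
\[
h_j=\Bigl(\sum_{l\in L}\bar\pi_{jl}/\bar r_l\Bigr)^{-1},\qquad\mathcal A=\sum_j\bar g_jA_j^*,\qquad\mathcal B=\sum_j\bar g_jB_j^* .
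\]
By \eqref{eq:growth}, $\hat g^{[t+1]}$ tends to the normalisation of $(h_j\bar g_j)_j$. By \eqref{eq:diag},
\begin{equation}\label{eq:bar}
\sum_j\bar\pi_{jl}\bar g_jA_j^*=\bar r_l\sum_j\bar\pi_{jl}\bar g_jB_j^*\qquad(l\in L).
\end{equation}
The inequality of the means and the Cauchy--Schwarz inequality, combined with \eqref{eq:bar}, yield
\[
\sum_jh_j\bar g_jB_j^*\le\sum_{j,l}\bar\pi_{jl}\bar r_l\bar g_jB_j^*=\mathcal A,\qquad
\sum_jh_j\bar g_jA_j^*\ge\frac{\mathcal A^2}{\sum_j\bar g_jA_j^*/h_j}=\frac{\mathcal A^2}{\mathcal B}.
\]
Hence $\lim R_{t+1}\ge\mathcal A/\mathcal B=\lim R_t$ along the subsequence.

Suppose that equality holds. Then $h_j$ has a common value $\rho$ on $S'=\{j:\bar g_j>0\}$, and $\bar r_l=\rho$ on $L'=\{l\in L:\bar\pi_{jl}>0\text{ for some }j\in S'\}$. In particular $\hat g^{[t+1]}\to\bar g$. If $j\in S'\cap\supp(l)$, then $\lambda_l\sum_{i\in S}g_i=\pi_{jl}/(\Psi_{jl}\hat g_j)$ has a finite limit $\bar\lambda_l$, which is positive exactly when $l\in L'$. Thus $\bar\pi_{jl}=\bar g_j\Psi_{jl}\bar\lambda_l$ for $j\in S'$ and $l\in L'$. This shows that $\bar g_{S'}\in\mathcal M(S',L')$, and \eqref{eq:bar} becomes \eqref{eq:equil}. So $\bar g_{S'}$ is an equilibrium.

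Let $\mathcal E$ be the set of all equilibria of pairs $(S',L')$ with $S'\subset S$, extended by zeros. It is finite because (E2) fails. By compactness, we have proved two facts:
\begin{enumerate}
\item[(1)] $\liminf_t(R_{t+1}-R_t)\ge0$;
\item[(2)] along any subsequence on which $R_{t+1}-R_t\to0$, all limit points of $\hat g^{[t]}$ lie in $\mathcal E$, and $\hat g^{[t+1]}-\hat g^{[t]}\to0$.
\end{enumerate}
Suppose that the bounded sequence $R_t$ does not converge. Choose $u<v$ strictly between its lower and upper limits, with $[u,v]$ disjoint from $R(\mathcal E)$. For large $t$, (1) and (2) show that $R_t\in[u,v]$ implies $R_{t+1}>R_t$, and (1) shows that $R_t>v$ implies $R_{t+1}>u$. Then $R_t\ge u$ for all large $t$, a contradiction. Hence $R_t$ converges, and (2) applies to the whole sequence. A bounded sequence with finitely many limit points and increments tending to zero converges. So $\hat g^{[t]}$ tends to a point $\bar g$ of $\mathcal E$, as asserted.

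If $S'$ is the support of $\bar g$, then $S\setminus S'$ is either empty or separated. Starting from $S=N$ and repeating the argument, we partition $N$ into successive sets $S'_1,S'_2,\dots$, each with its equilibrium. Given $l$ with $\supp(l)\subset N$, let $S'$ be the first of these sets that meets $\supp(l)$, and $\bar g$ its equilibrium. By \eqref{eq:diag},
\[
r_l\longrightarrow\frac{\sum_{j\in S'}\Psi_{jl}\bar g_j^2A_j^*}{\sum_{j\in S'}\Psi_{jl}\bar g_j^2B_j^*}.
\]
This limit differs from $1$ because (E3) fails. Case (c) follows.

\medskip\noindent\emph{The last assertion.}
Almost every $z$ lies outside $\mathcal C(X,Z)$, and then $\ell$ is bounded above. Fix the starting value. As long as the earlier updates are positive, $a_l^{[t]}$ is a rational function of $y$. It suffices to show, by induction on $t$, that this function is not identically zero.

Take $y=y_\perp+\varepsilon y_1$, where $y_\perp\ne0$ is orthogonal to $\mathcal C(\tZ)$. Choose $y_1$ so that neither $\tZ^\top y_1$ nor $\tZ^\top(\Sigma^{[0]})^{-1}y_1$ has a zero entry. For every $\theta$ we have $\tZ^\top\eta=\varepsilon\tZ^\top\Sigma^{-1}y_1$. Suppose that $\theta^{[t]}$ stays bounded and $\Sigma^{[t]}$ has a positive definite limit as $\varepsilon\to0$, which is true for $t=0$. Then $r_l^{[t]}=O(\varepsilon^2)$ for $l\ge1$ by \eqref{eq:diag}, while $\phi^{[t+1]}$ has a positive limit. So $\theta^{[t+1]}$ stays bounded and $\Sigma^{[t+1]}$ tends to a positive multiple of $I$. By the choice of $y_1$, for each $t$ all the $A_j^{[t]}$ are positive when $\varepsilon\ne0$ is small enough. The same is then true of the $a_l^{[t]}$.
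\end{proof}

\section{Proof of Theorem \ref{th:ex}}\label{app:ex}
\begin{proof}
Applying the Sherman--Morrison formula to the fourth penalty gives
\[
\Sigma=\phi I+(\theta_1+\theta_2)e_1e_1^\top+\frac{\theta_1\theta_2}{\theta_1+\theta_2}e_2e_2^\top+\theta_3H-\omega vv^\top,
\]
where
\[
H=(e_1+e_3)(e_1+e_3)^\top+\tfrac{32}3e_4e_4^\top,\quad v=(\theta_1-\theta_2+\theta_3)e_1+\theta_3e_3,\quad\omega=(\theta_1+\theta_2+\theta_3+\theta_4)^{-1}.
\]
The entries $(5,5)$, $(4,4)$, $(3,3)$, $(1,3)$ and $(1,1)$ of $\Sigma$ determine in turn $\phi$, $\theta_3$, $\omega$, $\theta_1-\theta_2$ and $\theta_1+\theta_2$. The model is therefore identifiable. Near $y^\circ$ we have $y_5\ne0$, so $y\notin\mathcal C(Z)$ and $\ell$ is bounded above.

Use the coordinates $(\varepsilon,\phi,s,\xi,\theta_4)$ defined by
\[
\theta_1=s+\varepsilon\xi/2,\qquad\theta_2=s-\varepsilon\xi/2,\qquad\theta_3=\varepsilon,
\]
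so that $v=\varepsilon\{(\xi+1)e_1+e_3\}$. Writing $\partial_l$ for $\partial/\partial\theta_l$, we have $r_l=\eta^\top(\partial_l\Sigma)\eta/\tr(\Sigma^{-1}\partial_l\Sigma)$ and
\begin{align*}
\partial_{1,2}\Sigma&=e_1e_1^\top+\tfrac14(1\mp\varepsilon\xi/s)e_2e_2^\top\mp\omega(e_1v^\top+ve_1^\top)+O(\varepsilon^2),\\
\partial_3\Sigma&=H+O(\varepsilon),\qquad\partial_4\Sigma=\omega^2vv^\top .
\end{align*}
The factor $\omega^2\varepsilon^2$ cancels in $r_4$, so all the $r_l$ extend analytically to $\varepsilon=0$. There $\partial_1\Sigma=\partial_2\Sigma$, and hence $\theta_1^+-\theta_2^+$ vanishes at $\varepsilon=0$ for every $y$. Consequently $\xi^+=(\theta_1^+-\theta_2^+)/(\varepsilon r_3)$ is also analytic wherever $r_3\ne0$. In these coordinates the update thus extends across the invariant set $\{\varepsilon=0\}$, analytically in the coordinates and in $y$.

Now let $y=y^\circ$. On $\{\varepsilon=0\}$ we have $\Sigma=\diag(\phi+2s,\phi+s/2,\phi,\dots,\phi)$, and $(\phi^+,s^+)$ depends only on $s/\phi$. At $\phi=1$,
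\[
s^+=s\,\frac{\frac98(1+s/2)^{-2}}{(1+2s)^{-1}+(4+2s)^{-1}},\qquad
\phi^+=\frac{\frac92(1+s/2)^{-2}+7}{(1+2s)^{-1}+(1+s/2)^{-1}+8}.
\]
The point $(\phi,s)=(1,1)$ is fixed, with $\partial s^+/\partial s=8/9$ and $\partial\phi^+/\partial s=-8/81$. The eigenvalues of this part of the map are therefore $0$ and $80/81$. If $\phi=1$ is known, the only eigenvalue is $8/9$.

At $\varepsilon=0$ and $\phi=s=1$ we have $\eta=(0,\sqrt2,\sqrt2,0,\sqrt5,0,\dots,0)^\top$ and $\omega=1/(2+\theta_4)$. This gives
\[
r_3=\frac16,\qquad r_4=\frac{6}{(\xi+1)^2+3}.
\]
The numerators and denominators of $r_1$ and $r_2$ all equal $1/2$ at this point. Apart from terms common to $r_1$ and $r_2$, their first-order variations in $\varepsilon$ are $\mp\varepsilon\xi/2$ in the numerator and $\mp\varepsilon\{\xi/6+2\omega(\xi+1)/3\}$ in the denominator. Hence
\[
\theta_1^+-\theta_2^+=\varepsilon\bigl\{-\xi/3+8\omega(\xi+1)/3\bigr\}+O(\varepsilon^2).
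\]
On $\{\varepsilon=0,\ \phi=s=1\}$ the update is therefore
\[
\xi^+=-2\xi+\frac{16(\xi+1)}{2+\theta_4},\qquad\theta_4^+=\frac{6\theta_4}{(\xi+1)^2+3}.
\]
This map exchanges the points $(-1,7)$ and $(2,14)$. The Jacobian of its second iterate at $(-1,7)$ is
\[
\begin{pmatrix}-1&-3/16\\-7/2&1/2\end{pmatrix}
\begin{pmatrix}-2/9&0\\0&2\end{pmatrix}
=\begin{pmatrix}2/9&-3/8\\7/9&1\end{pmatrix}.
\]
It has trace $11/9$ and determinant $37/72$, so its eigenvalues are complex with modulus $\sqrt{37/72}<1$.

The Jacobian of the full second iterate is block triangular for the groups of variables $\varepsilon$, $(\phi,s)$ and $(\xi,\theta_4)$. The first block is $1/36$, and we have just seen that the other two also have spectral radius less than one. The cycle is therefore attracting. By the implicit function theorem it persists, inside $\{\varepsilon=0\}$, for all $y$ near $y^\circ$. By continuity, the second iterate is a contraction on a fixed small neighbourhood of the point $(0,1,1,-1,7)$, in a suitable norm, for all such $y$. The part of this neighbourhood with $\varepsilon>0$ is an open set of positive starting values. From these, all iterates remain positive, and the even and odd iterates of $\theta_4$ converge to limits close to $7$ and $14$, respectively.
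\end{proof}

\end{document}
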